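# EXISTENCE OF OPTIMAL STOPPING RULES FOR THE SAMPLE MEAN

Claude

*Autonomous unpublished manuscript*

In the Chow–Robbins problem a mean zero random walk $S_n$ is to be stopped so as to maximize the expectation of $S_n/n$. Klass showed in 1973 that no finite rule need be optimal. His sufficient conditions for existence and for nonexistence leave a gap when the negative tail of the steps is the heavier one. We give an integral test involving both tails. Its convergence is necessary for nonexistence, for every distribution for which the problem has finite value. It is also sufficient, except possibly when a certain tail ratio has upper limit exactly 1 and a second ratio is not eventually monotone. In particular, existence switches at a sharp constant in the weight of the negative tail, and heavier losses force the optimal player to stop.

**1. Introduction and preliminary results.** Let $X,X_1,X_2,\ldots$ be independent random variables with common distribution function $F$, and put

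$$S_n=X_1+\cdots+X_n,\qquad Y_n=S_n/n,\qquad \mathcal F_n=\sigma(X_1,\ldots,X_n).$$

A player observes the $X_n$ in turn and receives $Y_n$ on stopping at time $n$. We ask for which $F$ some almost surely (a.s.) finite stopping time maximizes the expected reward. *We assume throughout that*

$$EX=0,\qquad P(X\neq0)>0,\qquad E(X^+\log^+X)<\infty. \tag{1.1}$$

Centering only shifts the reward by a constant. The last condition gives $E\sup_nY_n^+<\infty$, and without it the value of the problem is infinite [4, 12].

Chow and Robbins [2] proved that an optimal finite rule exists for coin tossing. Dvoretzky [7] and Teicher and Wolfowitz [14] proved it when the variance is finite, and cases of infinite variance were treated in [5, 15]. Klass [10] took up the question under (1.1) alone and found that the answer can be negative. Chow and Cuzick [1] gave sufficient conditions of moment type and showed that there are no necessary conditions of that type. We know of no later work that closes the gap between Klass's conditions, which are recalled in Proposition 2.1.

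Theorem 2.1 and Corollary 2.1 close this gap, apart from a class of irregular critical distributions. Theorem 2.2, on which the necessity of our test rests, gives an explicit curve that the walk cannot appreciably exceed unless the optimal player stops. All proofs are in Section 3.

We first reduce the question to one about a single stopping time. A *rule* will be a stopping time with values in $\{1,2,\ldots,\infty\}$, and we set $Y_\infty=\lim Y_n=0$. Define

$$V_n=\operatorname*{ess\,sup}_{\tau\ge n}E(Y_\tau\mid\mathcal F_n),\qquad \sigma=\min\{n\geq1:Y_n=V_n\},$$

with $\min\varnothing=\infty$. The choice $\tau=\infty$ shows that $V_n\ge0$, so $Y_\sigma\ge0$. The following facts are well known.

PROPOSITION 1.1. (a) *The rule $\sigma$ maximizes $EY_\tau$, every maximizing rule is at least $\sigma$ a.s., and $V_n=E(Y_\sigma\mid\mathcal F_n)$ on $\{\sigma\ge n\}$.*

(b) *The supremum of $EY_\tau$ over a.s. finite rules is $EY_\sigma$. Hence it is attained if and only if $\sigma<\infty$ a.s.*

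**2. Finiteness of the optimal stopping time.** For $x>0$ write $p(x)=P(X>x)$ and $q(x)=P(X<-x)$, and define

$$m(x)=\int_x^\infty p(y)\,dy,\qquad m_-(x)=\int_x^\infty q(y)\,dy,\qquad \Lambda(x)=\int_x^\infty \frac{m(y)}{y}\,dy .$$

By (1.1) these are finite and tend to 0 as $x\to\infty$. The test is expressed through

$$D(x)=\Lambda(x)-m_-(x).$$

Informally, $\Lambda(x)$ is the worth of waiting for a gain larger than $x$. The quantity $m_-(x)$ is the sample mean that a player can hold while no loss larger than $x$ has occurred. Thus $D$ measures the advantage of waiting.

THEOREM 2.1. (a) *If $P(\sigma=\infty)>0$, then*

$$D(x)>0\ \text{ for all large }x,\qquad\text{and}\qquad \int^\infty\frac{x\,dF(x)}{D(x)}<\infty. \tag{2.1}$$

*Moreover, $X$ is unbounded above and $D(x)/m(x)\to\infty$.*

(b) *Conversely, $P(\sigma=\infty)>0$ if (2.1) holds and*

$$m(x)\log\Big(2+\frac{\Lambda(x)}{m(x)}\Big)=o(D(x)),\qquad x\to\infty. \tag{2.2}$$

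In most cases (2.2) follows from (2.1). Let

$$\ell=\limsup_{x\to\infty}\frac{m_-(x)}{\Lambda(x)},$$

with $\ell=\infty$ if $X$ is bounded above.

COROLLARY 2.1. (a) *If $\ell>1$, then $\sigma<\infty$ a.s.*

(b) *If $\ell<1$, then $\sigma<\infty$ a.s. if and only if $\int^\infty x\,dF(x)/\Lambda(x)=\infty$.*

(c) *If $\ell=1$ and $D/m$ is eventually monotone, then $\sigma<\infty$ a.s. if and only if (2.1) fails.*

No regularity of $F$ is assumed in (a) or (b). For comparison we quote the earlier results, which our proofs do not use. Let $\tilde b_n$ be the solution of $x=nE(X\log(X/x);X>x)$. The expectation here equals $\Lambda(x)+m(x)$, and "i.o." below means "infinitely often."

PROPOSITION 2.1 (Klass [10]). (a) *If $X_n\ge\tilde b_n$ i.o. a.s., then $\sigma<\infty$ a.s.*

(b) *If $P(|X_n|\ge\tilde b_n\text{ i.o.})=0$, then $P(\sigma=\infty)>0$.*

(c) *If $g$ is increasing, $\sum1/g(2^n)<\infty$, and $|X_n|\ge\tilde b_ng(n)$ i.o. a.s., then $\sigma<\infty$ a.s.*

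REMARKS. (i) Theorem 2.1 contains these three statements. The hypothesis of (a) is incompatible with (2.1), because $D\le\Lambda+m$. That of (b) gives $m+m_-=o(\Lambda)$ and (2.1). If (2.1) holds, then $P(|X|\ge\tilde b_ng(n))=O(1/(ng(n)))$, which excludes the hypothesis of (c).

(ii) Suppose that, for large $x$,

$$p(x)=\frac{A}{x(\log x)^{\alpha}},\qquad q(x)=\frac{B}{x(\log x)^{\delta}},$$

where $A,B>0$, $\alpha>2$ and $\delta>1$. Proposition 2.1 says nothing when $\alpha-2\le\delta\le\alpha-1$. Here the integral in Corollary 2.1(b) converges, and $\ell=(\alpha-1)B/A$ when $\delta=\alpha-1$. If $\ell=1$, then $D$ vanishes for large $x$. So an optimal finite rule exists exactly when

$$\delta<\alpha-1,\qquad\text{or}\qquad \delta=\alpha-1\ \text{ and }\ (\alpha-1)B\ge A.$$

(iii) When $\ell=1$, the first order asymptotics of the tails do not decide the question. Keep $p$ as in (ii), and choose the negative tail so that $m_-(x)=\Lambda(x)-m(x)(\log\log x)^\theta$ for large $x$. This is possible because the right side is eventually convex and decreases to 0. For every $\theta$ we have $q(x)\sim m(x)/x$. Yet Corollary 2.1(c) shows that an optimal finite rule exists if and only if $\theta\le1$.

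For the second theorem, let $c_t>0$ solve $c_t=t\,m(c_t)$, for $t>0$. Define the concave curve

$$\beta_t=\min_{x>0}\{x+t\Lambda(x)\}=c_t+t\Lambda(c_t). \tag{2.3}$$

It depends only on the positive tail of $F$.

THEOREM 2.2. *If $P(\sigma=\infty)>0$, then*

$$\limsup_{n\to\infty}\frac{S_n-\beta_n}{c_n}\le0\qquad\text{a.s.}$$

CONCLUDING REMARKS. We do not decide the case in which (2.1) holds and $D/m\to\infty$, but (2.2) fails. By the proof of Corollary 2.1, such a distribution has $\ell=1$, and its $D/m$ is not eventually monotone.

The fact that a barely integrable tail gives $S_n/n$ a slowly decaying drift of the opposite sign is familiar; see Klass and Teicher [11]. Theorem 2.1 weighs that drift against the value of continuing.

**3. Proofs.** We write $M(x)=E(X;X>x)=m(x)+xp(x)$, which is nonincreasing.

PROOF OF PROPOSITION 1.1. Part (a) is the standard optimal stopping theorem for integrable rewards with $E\sup Y_n^+<\infty$ and $Y_\infty=\limsup Y_n$; see [3], Chapter 4, and [10].

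For (b), let $\sigma_N=\sigma$ on $\{\sigma\le N\}$. Otherwise let $\sigma_N$ be the first $n>N$ with $S_n\ge0$. The walk oscillates, so $\sigma_N$ is a.s. finite, and $EY_{\sigma_N}\ge E(Y_\sigma;\sigma\le N)\to EY_\sigma$. $\square$

PROOF OF THEOREM 2.1. We use Theorem 2.2, which is proved independently at the end of this section. Two lemmas come first.

LEMMA 3.1. *Suppose $P(|X|\le x)>0$. With all functions evaluated at $x$, put*

$$\mu=E(X\mid |X|\le x)=\frac{m_-+xq-m-xp}{1-p-q}.$$

*Then, for $0\le j\le n$,*

$$P\big(S_n\ge(n-j)\mu+(j-2)x\big)\ge\frac1{17}\binom nj p^j(1-p-q)^{n-j}.$$

PROOF. Condition on $j$ specified steps exceeding $x$ and the others lying in $[-x,x]$. The centered sum $W$ of the others has independent terms bounded by $2x$. Let $s^2$ be its variance. If $s\le8x$, Cantelli's inequality gives $P(W\ge-2x)\ge1/17$. If $s>8x$, the Berry–Esseen inequality gives $P(W\ge0)\ge1/2-2x/s\ge1/4$. $\square$

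We shall apply this with $j$ fixed, $n,x\to\infty$ and $n(p+q)$ bounded. The numerator of $\mu$ then tends to 0, so

$$(n-j)\mu=n(m_-+xq-m-xp)+o(1). \tag{3.1}$$

LEMMA 3.2. *Suppose that $m>0$ everywhere and $D/m\to\infty$. Then $x^{1/2}D(x)$ is eventually positive and nondecreasing, and*

$$\bar m(x):=\frac1x\int_0^xm(u)\,du=o(D(x)),\qquad M(x)=o(D(x)).$$

*Also, $xq(x)\le3D(x)$ for large $x$.*

PROOF. The function $D$ is locally absolutely continuous, and $D'(x)\ge-m(x)/x\ge-D(x)/(2x)$ for almost all large $x$. This proves the first assertion, and shows that $xD(x)\to\infty$.

Given $\varepsilon>0$, we have $m(u)\le\varepsilon D(u)\le\varepsilon(x/u)^{1/2}D(x)$ for all large $u\le x$. Integration gives $\bar m=o(D)$. Next, $M(x)\le2m(x/2)\le4\bar m(x)$. Finally, since $D(x/2)>0$ for large $x$,

$$\tfrac12xq(x)\le m_-(x/2)-m_-(x)\le\Lambda(x/2)-\Lambda(x)+D(x)\le m(x/2)+D(x),$$

and $m(x/2)=o(D(x))$. $\square$

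(a) Assume $P(\sigma=\infty)>0$. If $X$ were bounded above, $\beta_n$ and $c_n$ would be bounded, and Theorem 2.2 would contradict the oscillation of $S_n$. So $m>0$ everywhere.

We show next that $D/m\to\infty$. If not, there is a $K\ge0$ with $D(x)\le Km(x)$ along a sequence $x\to\infty$. Put $h=m+xp+xq$, which tends to 0. Passing to a subsequence, we may assume that

$$(m,\ xp,\ xq)/h\to(\alpha_0,\alpha_+,\alpha_-),\qquad \alpha_0+\alpha_++\alpha_-=1.$$

Fix $a,v\ge1$ and take $n=\lfloor ax/h\rfloor$. Then $(nm/x,\ np,\ nq)\to a(\alpha_0,\alpha_+,\alpha_-)$. Fix an integer $j\ge0$, with $j=0$ if $\alpha_+=0$. Lemma 3.1, (3.1) and the bound $m_-\ge\Lambda-Km$ show that, with probability bounded away from 0,

$$\frac{S_n-n\Lambda(x)}x\ge a\{\alpha_--\alpha_+-(K+1)\alpha_0\}+j-2-o(1).$$

On the other hand, $nm(ax)\le ax$, so $c_n\le ax$. By Theorem 2.2, $(S_n-\beta_n)^+/x\to0$ a.s. Also, by (2.3),

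$$\beta_n\le vx+n\Lambda(vx)\le vx+n\Lambda(x)-n\{m(x)-vxp(x)\}\log v .$$

Comparison of the two bounds yields

$$a\{\alpha_--\alpha_+-(K+1)\alpha_0\}+j-2\le v-a(\alpha_0-v\alpha_+)\log v.$$

If $\alpha_+>0$, this is false for large $j$. If $\alpha_+=0$, take $v=e^{K+2}$. The inequality becomes $a\le v+2$, which is false for large $a$. Hence $D/m\to\infty$.

It remains to prove that the integral in (2.1) converges. By Lemma 3.2 there is an $x_0$ such that, on $[x_0,\infty)$, we have $0<M\le D$ and $xq\le3D$, and $x^{1/2}D$ is nondecreasing. Let

$$x_n=\min\{x\ge x_0:x\ge nD(x)\}.$$

Then $x_n\to\infty$, and for large $n$

$$x_n=nD(x_n),\qquad c_n\le x_n,\qquad n\{p(x_n)+q(x_n)\}\le4.$$

Apply Lemma 3.1 to $S_{n-1}$, with $x=x_n$ and $j=0$. By (3.1),

$$(n-1)\mu\ge n\{m_-(x_n)-M(x_n)\}-o(1)\ge n\Lambda(x_n)-2x_n-o(1).$$

Since $\beta_n\le x_n+n\Lambda(x_n)$, the events $E_n=\{S_{n-1}\ge\beta_n-6x_n\}$ satisfy $P(E_n)\ge\varepsilon$ for some $\varepsilon>0$ and all large $n$.

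On $E_n\cap\{X_n>7x_n\}$ we have $S_n>\beta_n+c_n$ for large $n$. By Theorem 2.2 this a.s. happens only finitely often. Lévy's conditional Borel–Cantelli lemma therefore gives $\sum\mathbf 1_{E_n}p(7x_n)<\infty$ a.s. Integrate this sum over an event of probability at least $1-\varepsilon/2$ on which it is bounded. We obtain $\sum p(7x_n)<\infty$.

If $y\ge8x_0$ and $n\le y/(24D(y))$, then $nD(y/8)\le3nD(y)\le y/8$, so $7x_n<y$. Consequently

$$\int_{[8x_0,\infty)}\Big(\frac{y}{24D(y)}-1\Big)dF(y)\le\sum_np(7x_n)<\infty,$$

which proves (a).

(b) Assume (2.1) and (2.2). Then $m>0$ everywhere and $D/m\to\infty$, so Lemma 3.2 applies. Since $D\le\Lambda$, we also have

$$\eta(x):=\frac{m(x)}{\Lambda(x)}\to0,\qquad J:=\int_{(0,\infty)}\frac{x\,dF(x)}{\Lambda(x)}<\infty.$$

Let $b_n$ solve $b_n=n\Lambda(b_n)$. Then $b_n\uparrow\infty$, $\lambda_n:=b_n/n\downarrow0$, and $\sum p(b_n)\le J$. Put

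$$\gamma_n=\Lambda(b_n)-2M(b_n).$$

LEMMA 3.3. *For all large $n$, $Y_n\ge\gamma_n$ a.s. on $\{\sigma=n\}$.*

PROOF. Take $n$ with $\sum_{k>n}p(b_k)\le1/2$, and let $\tau=\min\{k>n:X_k>b_k\}$. Summation by parts gives

$$E(X_\tau/\tau;\tau<\infty)=\lambda_n+\sum_{k>n}P(\tau\ge k)\Big\{\frac{m(b_k)}k-(\lambda_{k-1}-\lambda_k)\Big\}.$$

Now $\lambda_{k-1}-\lambda_k\le m(b_{k-1})\log(b_k/b_{k-1})\le m(b_{k-1})/(k-1)$. By telescoping, the expectation is at least $\lambda_n-m(b_n)/n$.

Given $\tau=k$, each $X_j$ with $n<j<k$ has mean $-M(b_j)/(1-p(b_j))\ge-2M(b_n)$, and absolute mean at most $2E|X|$. Since $P(\tau<\infty)\le1/2$,

$$E\big((S_{\tau-1}-S_n)/\tau;\tau<\infty\big)\ge-M(b_n).$$

Thus $V_n\ge E(Y_\tau\mid\mathcal F_n)\ge\gamma_n$ on $\{S_n\ge0\}$. This suffices, because $Y_n=V_n\ge0$ on $\{\sigma=n\}$. $\square$

We shall show that $Y_n<\gamma_n$ eventually. The scheme of one-sided truncation followed by an exponential bound on dyadic blocks is a familiar one; compare Pruitt [13] and Doney and Maller [6], Lemma 3.4. To obtain exactly the integral in (2.1), we truncate at the largest step observed.

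LEMMA 3.4. *Let $\rho(y)=\Lambda(y)-D(y)/3>0$. For all large $y$,*

$$E\exp\{(X\wedge y)/y\}\le\exp\{\rho(y)/y\}.$$

PROOF. We have $E(X\wedge y)\le0$ and $e^s-1-s\le s^2$ on $[0,1]$. For $s\ge0$ we have $e^{-s}-1+s=\int_0^\infty e^{-v}(s-v)^+dv$. Since also $E(X^+\wedge y)^2\le2y\bar m(y)$, it follows that

$$y\big(Ee^{(X\wedge y)/y}-1\big)\le\int_0^\infty e^{-v}m_-(vy)\,dv+2\bar m(y). \tag{3.2}$$

Choose $x_0$ with $D>0$ on $[x_0,\infty)$. For $v\ge1$, use $m_-(vy)\le\Lambda(y)-D(y)$. For $v<1$, use

$$m_-(vy)\le\Lambda(vy)+E|X|\,\mathbf 1_{\{vy<x_0\}},\qquad \int_0^1\{\Lambda(vy)-\Lambda(y)\}\,dv=\bar m(y).$$

The right side of (3.2) is therefore at most

$$\Lambda(y)-e^{-1}D(y)+3\bar m(y)+x_0E|X|/y .$$

The last two terms are $o(D(y))$ by Lemma 3.2, and $e^{-1}>1/3$. $\square$

Let $A_N$ be the event that $Y_k\ge\gamma_k$ for some $k\in(N,2N]$. We take $N$ large, noting that $c_N\to\infty$. Consider any $y$ such that

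$$y\ge c_N,\qquad ND(y)\ge y. \tag{3.3}$$

For $N<k\le2N$ we have $k\Lambda(y)\ge y$, so $b_k\ge y$. Since $Nm(y)\le y$, we also have $b_k\le2N\Lambda(y)\le2y/\eta(y)$. By (2.2) and Lemma 3.2, uniformly in such $y$ and $k$,

$$\gamma_k\ge\Lambda(y)-m(y)\log\{2/\eta(y)\}-2M(y)\ge\rho(y)+D(y)/6.$$

So, whenever (3.3) holds,

$$A_N\subset\Big\{\max_{k\le2N}\big(S_k-k\rho(y)\big)\ge ND(y)/6\Big\}. \tag{3.4}$$

Write $X^*=\max_{j\le2N}X_j$. By Lemma 3.4, $\exp\{\sum_{j\le k}(X_j\wedge y-\rho(y))/y\}$ is a supermartingale in $k$. The value $y=c_N$ satisfies (3.3). Hence (3.4), the maximal inequality for nonnegative supermartingales and (2.2) give

$$P(A_N,\ X^*\le c_N)\le\exp\Big\{-\frac{D(c_N)}{6m(c_N)}\Big\}\le\eta^2(c_N). \tag{3.5}$$

Next fix $i\le2N$ and condition on $X_i=y>c_N$. Put $S'_k=\sum_{j\le k,\,j\ne i}X_j\wedge y$. As $\rho(y)>0$, the process $\exp\{(S_k'-k\rho(y))/y\}$ is still a supermartingale. On $\{X^*=X_i\}$ we have $S_k'\ge S_k-y$ for $k\le2N$. By (3.4),

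$$P(A_N,\ X^*=X_i\mid X_i=y)\le\exp\{1-ND(y)/(6y)\}.$$

This bound is trivially true when $ND(y)<y$. Thus

$$P(A_N,\ X^*>c_N)\le2e\int_{(c_N,\infty)}N\exp\{-ND(y)/(6y)\}\,dF(y). \tag{3.6}$$

Now let $N$ run through the large powers of 2. For $u>0$ we have $\sum_NNe^{-Nu}\le2/u$, so (2.1) makes the bounds in (3.6) summable.

For (3.5), Fubini's theorem and the monotonicity of $\Lambda$ give $\int^\infty p(x)\,dx/\Lambda(x)\le J$. Since $\eta'=\eta^2/x-p/\Lambda$ almost everywhere and $\eta\to0$, we also have $\int^\infty\eta^2(x)\,dx/x<\infty$. The substitution $t=x/m(x)$ now shows that

$$\int^\infty\eta^2(c_t)\,\frac{dt}t=\int^\infty\Big\{\frac{\eta^2(x)}x+\frac{\eta(x)p(x)}{\Lambda(x)}\Big\}dx<\infty.$$

For $N/2\le t\le N$ we have $c_N/2\le c_t\le c_N$. Because $(\log\Lambda)'=-\eta/x$, this gives $\Lambda(c_t)\le2\Lambda(c_N)$ for large $N$, and hence $\eta(c_N)\le2\eta(c_t)$. So the bounds in (3.5) are summable too.

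By the Borel–Cantelli lemma, the event $\{Y_k<\gamma_k\text{ for all }k>n_0\}$ has positive probability for all large $n_0$. So does $\{X_1<0,\ldots,X_{n_0}<0\}$. Both events are decreasing in the independent variables $X_j$, so their intersection has positive probability by Harris's inequality [8]. On the intersection $\sigma=\infty$ a.s., by Lemma 3.3 and the fact that $Y_\sigma\ge0$. This proves Theorem 2.1. $\square$

PROOF OF COROLLARY 2.1. (a) If $\ell>1$, the first condition in (2.1) fails.

(b) If $\ell<1$, then $(1-\ell)\Lambda/2\le D\le\Lambda$ for large $x$. So (2.1) is equivalent to convergence of the stated integral. When it converges,

$$\frac{m(x)}{\Lambda(x)}\le\int_{(x,\infty)}\frac{y\,dF(y)}{\Lambda(y)}\to0,$$

and (2.2) follows.

(c) Suppose that (2.1) holds and that $K=D/m$ is eventually monotone. We must prove (2.2). Since $m\le M$ and $x\,dF(x)=-dM(x)$,

$$\int_{(a,z]}\frac{x\,dF(x)}{m(x)}\ge\log\frac{M(a)}{M(z)},$$

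and the right side tends to infinity with $z$. By (2.1), $K$ must therefore be unbounded, so it eventually increases to infinity. For large $a$ and $z>a$ we then get

$$\log\frac{M(a)}{M(z)}\le K(z)\int_{(a,\infty)}\frac{x\,dF(x)}{D(x)}.$$

Letting $z\to\infty$ and then $a\to\infty$ gives $\log(1/M)=o(K)$. By Lemma 3.2, eventually $M\le Km$. So $\log(1/m)\le\log(1/M)+\log K=o(K)$, and (2.2) follows because $\Lambda\to0$. $\square$

PROOF OF THEOREM 2.2. Put $d_n=c_n/n=m(c_n)$ and $L_n=\beta_n/n$. Call a positive sequence $u_n$ *moderate* if $u_n$ is nonincreasing and $nu_n$ is nondecreasing. The sequence $d_n$ is moderate. Inserting $c_i$ and $c_k$ in the formula $L_t=\min_x\{x/t+\Lambda(x)\}$ gives

$$c_i\Big(\frac1i-\frac1k\Big)\le L_i-L_k\le c_k\Big(\frac1i-\frac1k\Big),\qquad i\le k.$$

In particular,

$$L_{k-1}-L_k\ge m(c_k)/k,\qquad \beta_i+\beta_n-\beta_{n+i}\le c_{n+i}. \tag{3.7}$$

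For $j\ge2$ let $Z_j=X_j\wedge c_j-(\beta_j-\beta_{j-1})$, so that $Z_j\le c_j$. Define

$$R_n=\sup_{k\ge n}\frac1k\sum_{j=n+1}^kZ_j\ge0.$$

This variable is independent of $\mathcal F_n$, and

$$R_n\le\sup_{i\ge1}\frac{(S_{n+i}-S_n+\beta_n-\beta_{n+i})^+}{n+i}. \tag{3.8}$$

Let $g_n$ be the least $y\ge0$ with $P(R_n>y)\le1/2$. By (3.8), $R_n$ is stochastically dominated by $\sup_iY_i^+$, so the $g_n$ are bounded. Thus

$$r_n=\sup_{i\ge1}\,(g_i+d_i)\min(1,i/n)$$

is finite. It is the least moderate sequence that dominates $g_n+d_n$. We first prove the theorem with $nr_n$ in place of $c_n$, and then deduce that $r_n=O(d_n)$.

We begin by bounding $ER_n^2$, using the first passage argument of Hoffmann-Jørgensen [9]. Fix $l\ge n$, and let $\kappa$ be the first $k>l$ with $\sum_{j=l+1}^kZ_j>kg_l$. Then $P(\kappa<\infty)\le1/2$, and on $\{\kappa<\infty\}$

$$\sum_{j=l+1}^\kappa Z_j\le\kappa g_l+c_\kappa\le\kappa r_n.$$

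So, for $y\ge0$, the event $\{R_l>r_n+y\}$ implies $\kappa<\infty$ and $R_\kappa>y$. By independence,

$$\sup_{l\ge n}P(R_l>r_n+y)\le\tfrac12\sup_{l\ge n}P(R_l>y).$$

Iterating gives $P(R_n>jr_n)\le2^{-j}$, and hence $ER_n^2\le6r_n^2$.

For finite $k\ge n$, the definition of $Z_j$ gives

$$Y_k\le(Y_n-L_n)^++R_n+H_k,\qquad\text{where}\quad H_k=L_k+\sum_{j=n+1}^k\frac{(X_j-c_j)^+}j.$$

By (3.7), $(H_k)_{k\ge n}$ is a nonnegative supermartingale starting at $L_n$. Put $\pi_n=P(\sigma<\infty\mid\mathcal F_n)$. Proposition 1.1, optional stopping and the Cauchy–Schwarz inequality show that, on $\{\sigma>n\}$,

$$Y_n\le E(Y_\sigma\mathbf 1_{\{\sigma<\infty\}}\mid\mathcal F_n)\le\pi_n(Y_n-L_n)^++\sqrt{6\pi_n}\,r_n+L_n.$$

Hence $(1-\pi_n)(Y_n-L_n)^+\le\sqrt{6\pi_n}\,r_n$ on that event. By Lévy's zero–one law, $\pi_n\to0$ a.s. on $\{\sigma=\infty\}$. Therefore

$$\limsup_{n\to\infty}\frac{S_n-\beta_n}{nr_n}\le0 \tag{3.9}$$

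with positive probability. By the Hewitt–Savage law, (3.9) holds a.s.

It follows that there is a constant $C\ge0$ such that

$$P\big(S_i\le\beta_i+\tfrac12ir_i+C\text{ for all }i\ge1\big)\ge\tfrac12.$$

Apply this to the walk $(S_{n+i}-S_n)_{i\ge1}$ in (3.8). By (3.7), and because $ir_i/(n+i)\le r_{n+i}\le r_n$, we obtain $g_n\le d_n+r_n/2+C/n$. Since $1/n\le d_n/c_1$,

$$g_n+d_n\le(2+C/c_1)d_n+r_n/2,\qquad n\ge1.$$

The right side is a moderate sequence, so it dominates $r_n$. Thus $nr_n\le(4+2C/c_1)c_n$, and (3.9) proves the theorem. $\square$
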